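# Exponentially long stability of oscillons and resonant instability of oscillating kinks in the Abelian-Higgs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time dynamics of the small oscillons and oscillating kinks that a nonlinear Schrödinger reduction predicts in the $(1+1)$-dimensional Abelian-Higgs model. Let $\epsilon$ be the inverse width of the oscillon and $q$ the Higgs-to-gauge mass ratio. For every non-integer $q$ in the oscillon range, we prove that a finite-energy perturbation of small relative size $\delta$ remains of order $\delta$, up to shifts of phase and position. The bound holds for a time of order $1/(\epsilon^2\delta)$ if $q<2$ and $1/(\epsilon\delta)$ if $q>2$, down to $\delta=e^{-c/\epsilon}$. An open set of initial data therefore produces oscillons that survive for exponentially long times. The proof combines an almost conserved action with an estimate showing that short waves escape before they can be amplified. We also prove that small oscillating kinks are linearly unstable throughout their range of $q$, through a resonance that the Schrödinger equation does not contain, and we obtain the leading growth rate in closed form.

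## I. Introduction

Nonlinear field theories often support localized oscillations that no charge or topology protects, and that nevertheless last for a very large number of periods. These oscillons were found in scalar models [1,2]. They also occur in gauge theories [3,4] and in the dynamics of the early universe [5]. Formal asymptotics predicts that a small oscillon of width $1/\epsilon$ radiates at a rate exponentially small in $1/\epsilon$ [6,7]. Slow radiation explains a long life only if no instability acts sooner. This is a real concern, because an oscillating background amplifies short waves by parametric resonance.

The Abelian-Higgs model displays both outcomes. Achilleos *et al.* [8] reduced its one-dimensional dynamics, by a formal multiscale expansion, to a nonlinear Schrödinger (NLS) equation. They obtained oscillons for $q<\sqrt{8/3}$ and $q>2$, and oscillating kinks in between. In their simulations the oscillons outlived the NLS time scale $\epsilon^{-2}$ by a large factor. The kinks broke up, although their background is stable in the NLS equation. The modulational instability later found for kinks with comparable gauge and Higgs amplitudes [9] concerns a different regime.

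Rigorous work on related Klein-Gordon equations is of three kinds. First, the NLS approximation has been justified on the time scale $\epsilon^{-2}$ [10,11], also in the energy space [12]; see [13] for longer times on periodic domains. The standard estimates on the line let errors grow like $e^{C\epsilon^2t}$, so an initial error $\delta$ is controlled for a time of order $\epsilon^{-2}\log(1/\delta)$. Second, periodic solutions with exponentially small tails have been constructed [14–16], and exactly localized small breathers have been generically excluded in a class of models [16] or described asymptotically [17]. These results concern special solutions and do not estimate the growth of perturbations. Third, stability for exponentially long times is known for breathers on weakly coupled lattices [18,19], where the narrow phonon band excludes the relevant resonances. In the continuum they are always present. It has been argued on physical grounds that resonant waves leave a narrow enough oscillon before they grow [20,21], but we know of no proof of the corresponding nonlinear stability statement.

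In the present work we give such a proof for the oscillons of Ref. [8]. The stability time is proportional to $1/\delta$ instead of $\log(1/\delta)$, and it reaches $e^{c/\epsilon}$, the form suggested by the radiation rate. No symmetry, decay or extra smoothness is required of the perturbation. For the kinks, whose background extends to infinity so that resonant waves cannot escape, we prove a linear instability and compute its rate.

Section II introduces the model and constructs an oscillon profile with exponentially small residual. Section III contains the results on oscillons and kinks, with their proofs. Section IV discusses their meaning and limits.

## II. The model and the oscillon profile

### A. Formulation and notation

As in Ref. [8], we use the unitary gauge and keep one transverse gauge component $A(x,t)$ and the Higgs fluctuation $H(x,t)$. In units of the gauge field mass, $u=(A,H)$ obeys

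$$u_{tt}-u_{xx}+\nabla V(u)=0,\qquad V=\tfrac12A^2(1+H)^2+\tfrac18q^2H^2(2+H)^2. \tag{1}$$

We write $V=\frac12A^2+\frac12q^2H^2+P$. The cubic part of $P$ is $P_3=HA^2+\frac12q^2H^3$, and the Hessian $W=P''$ has entries

$$W_{11}=2H+H^2,\quad W_{12}=2A(1+H),\quad W_{22}=A^2+3q^2H+\tfrac32q^2H^2. \tag{2}$$

The reflection $R(A,H)=(-A,H)$ is a symmetry.

A state is a pair $z=(z^0,z^1)=(u,u_t)$ in $X=H^1\times L^2$, with gauge part $z_A$ and Higgs part $z_H$. The energy $E=\int[\frac12|u_t|^2+\frac12|u_x|^2+V]\,dx$ is conserved. Since $V\ge0$, the usual local solution extends to a global flow $\mathcal S_t$ on $X$. Put

$$D=-i\partial_x,\quad \Lambda_1=\sqrt{1+D^2},\quad\Lambda_2=\sqrt{q^2+D^2},\quad\Lambda=\mathrm{diag}(\Lambda_1,\Lambda_2).$$

The free flow has generator $\mathcal Lz=(z^1,-\Lambda^2z^0)$. The symplectic form is

$$\Omega(z,\tilde z)=\int(z^1\cdot\tilde z^0-z^0\cdot\tilde z^1)\,dx .$$

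Throughout, $\|\cdot\|$ is the $L^2(dx)$ norm, $\langle k\rangle=\sqrt{1+k^2}$, and $y=\epsilon x$. Constants, including those implied by $\lesssim$, depend only on $q$. The symbol $\mathfrak e$ stands for any quantity bounded by $Ce^{-c/\epsilon}$; it absorbs powers of $\epsilon$.

### B. The multiscale expansion beyond all orders

The nonlinear coefficient of the NLS equation of Ref. [8] is

$$s=\frac2{q^2}+\frac1{q^2-4}.$$

Until Sec. III E we assume that $q$ is not an integer and that $s>0$. Let $\omega=\sqrt{1-\epsilon^2}$ and $\varphi=2s^{-1/2}\operatorname{sech}y$. With $\theta=\omega t$, the oscillon of Ref. [8] is, to leading order,

$$A_0=\epsilon\varphi\cos\theta,\qquad H_0=-\frac{\epsilon^2\varphi^2}{2}\Big(\frac1{q^2}+\frac{\cos2\theta}{q^2-4}\Big). \tag{3}$$

Our $\epsilon$ is their $\epsilon u_0\sqrt s$.

We improve (3) by a frequency cutoff in a space of analytic functions, a device familiar from exponential averaging [22]. For $F=\sum_ne^{in\theta}\int\hat F_n(p)e^{ipy}dp$, define

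$$\|F\|_{\mathcal A}=\sum_n\sum_{j=0}^2\int e^{|p|}\,|\partial_p^j\hat F_n(p)|\,dp .$$

The space $\mathcal A$ is a Banach algebra and contains $\operatorname{sech}y$. Its elements satisfy $|\partial_y^lF|\le C_l\langle y\rangle^{-2}\|F\|_{\mathcal A}$ and $\sum_n|\hat F_n(p)|\lesssim e^{-|p|}\|F\|_{\mathcal A}$.

**Proposition.** *For small $\epsilon$ there is a real profile $U(\theta,x)$, even in both variables, with $U(\theta+\pi)=RU(\theta)$, such that*

$$U=(A_0+\epsilon^3r_A,\ H_0+\epsilon^4r_H),\qquad \sup_\theta\|\mathrm{Res}\|\le\mathfrak e, \tag{4}$$

*where $\mathrm{Res}=\omega^2U_{\theta\theta}-U_{xx}+\nabla V(U)$. The functions $r_A,r_H$ and their first two $\theta$-derivatives are bounded in $\mathcal A$ uniformly in $\epsilon$.*

*Proof.* Fix a smooth even function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\nu(k)=k^2\chi(k/\kappa_0)$, with $\kappa_0$ small. Write $U=(\epsilon u_1,\epsilon^2u_2)$, where $u_1$ has only odd harmonics and $u_2$ only even ones. In the equation $\mathrm{Res}=0$, replace $-\partial_x^2$ by $\nu(D)$ in all harmonics except $n=\pm1$. This gives

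$$u_1+K_A(2u_1u_2+\epsilon^2u_1u_2^2)=0,$$

$$u_2+K_H\big(u_1^2+\epsilon^2u_1^2u_2+\tfrac32q^2\epsilon^2u_2^2+\tfrac12q^2\epsilon^4u_2^3\big)=0.$$

The symbol of $K_A$ is $(1+p^2)^{-1}$ for $|n|=1$, and $\epsilon^2/(1-n^2\omega^2+\nu(\epsilon p))$ for the other odd $n$. The symbol of $K_H$ is $1/(q^2-n^2\omega^2+\nu(\epsilon p))$ for even $n$. The last two denominators have modulus $\gtrsim\langle n\rangle^2$.

At $\epsilon=0$ the system is solved by the rescaled profile (3), because $\varphi-\varphi''=\frac s2\varphi^3$. Linearize there and eliminate $u_2$. The resulting operator is block triangular. Its diagonal blocks are the identity on $|n|\ge3$ and $1-6(1-\partial_y^2)^{-1}\operatorname{sech}^2y$ on the coefficient of $\cos\theta$. The second term of the latter is compact, since it gains a derivative in $p$ and a factor $\langle p\rangle^{-2}$. The only null vector is the odd function $\varphi'$. The linearization is therefore invertible on even functions.

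For $\epsilon>0$ the same profile solves the system up to $O(\epsilon^2)$ in $\mathcal A$, and the linearization changes by $O(\kappa_0^2+\epsilon)$. For a fixed small $\kappa_0$, the contraction principle gives an exact solution at distance $O(\epsilon^2)$. The decay $\langle n\rangle^{-2}$ of the symbols gives the two $\theta$-derivatives.

Finally, $\mathrm{Res}$ is $D^2-\nu(D)$ applied to the harmonics $n\ne\pm1$ of $U$. It contains only $|p|\ge\kappa_0/\epsilon$, so it is exponentially small. ∎

We write $Z(\theta)=(U,\omega U_\theta)$ for the corresponding state.

## III. Stability results

### A. Oscillons

The two fields in (3) have different sizes, and we choose a norm that weighs them equally. With $\rho(k)=\sqrt{\epsilon^2+k^2}/\langle k\rangle$, set

$$\|z\|_\epsilon^2=\|\rho(D)z_A\|_X^2+\|z_H\|_X^2,\qquad \operatorname{dist}(z)=\epsilon^{-3/2}\inf_{\theta,\xi}\|z-Z(\theta,\cdot-\xi)\|_\epsilon .$$

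Then $\epsilon\|z\|_X\le\|z\|_\epsilon\le\|z\|_X$. Both parts of $Z$ have norm of order $\epsilon^{3/2}$, so $\operatorname{dist}$ is a relative error.

**Theorem 1.** *Let $q>0$ be a non-integer with $s>0$. Put $\beta=2$ if $q<\sqrt{8/3}$ and $\beta=1$ if $q>2$. There are positive constants $c,C,\delta_0,\epsilon_0$ with the following property. If $0<\epsilon<\epsilon_0$ and $e^{-c/\epsilon}\le\delta\le\delta_0$, then every solution of (1) with $\operatorname{dist}(z(0))\le\delta$ satisfies*

$$\operatorname{dist}(z(t))\le C\delta\qquad\text{for}\qquad|t|\le\frac{c}{\epsilon^{\beta}\delta}. \tag{5}$$

The choice $\delta=e^{-c/\epsilon}$ gives stability for an exponentially long time. The initial data of Ref. [8] have $\delta=O(\epsilon^2)$ by (4). They therefore keep this accuracy up to times of order $\epsilon^{-4}$ for $q<\sqrt{8/3}$, and of order $\epsilon^{-3}$ for $q>2$.

The proof occupies the rest of this subsection and the next three. Write

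$$z(t,x+\xi)=Z(\theta,x)+v(t,x),\qquad v^0=(\alpha,\eta),\qquad d=\epsilon^{-3/2}\|v\|_\epsilon ,$$

and suppose that $d$ is small. From now on $W$ is evaluated at $U$, and

$$N=\nabla P(U+v^0)-\nabla P(U)-Wv^0 .$$

**Basic estimates.** The Cauchy-Schwarz inequality gives

$$\|v^0\|_\infty\lesssim\|\widehat{v^0}\|_{L^1}\lesssim\epsilon^{-1/2}\|\rho v\|_X\le\epsilon d . \tag{6}$$

We also use the stronger norm $\|v\|_\sharp=\epsilon^{-1}\|v_A\|_X+\|v_H\|_X$, for which

$$|\Omega(v,\tilde v)|\lesssim\|v\|_\epsilon\|\tilde v\|_\sharp . \tag{7}$$

By (2), $W_{12}=O(\epsilon)$ and $W_{11},W_{22}=O(\epsilon^2)$. Every term of $N_A=2(1+U_H)\alpha\eta+(U_A+\alpha)\eta^2$ contains a Higgs factor, which we estimate in $L^2$. Using (6) for the other factors, we obtain

$$\|(0,Wv^0)\|_\sharp\lesssim\|v\|_\epsilon,\quad\|(0,N)\|_\sharp\lesssim d\|v\|_\epsilon,\quad\|(0,N'(v^0)\tilde v^0)\|_\sharp\lesssim d\|\tilde v\|_\epsilon . \tag{8}$$

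**Phase and position.** Define the envelope of the perturbation by $f+ig=e^{i\theta}(\alpha+iv_A^1/\omega)$. We fix $\theta$ and $\xi$ by

$$\int f\operatorname{sech}'y\,dx=\int g\operatorname{sech}y\,dx=0 . \tag{9}$$

At fixed $z$, and up to terms $O(\epsilon^3\langle y\rangle^{-2})$,

$$\epsilon^{-1}\partial_\xi(f+ig)=\epsilon\varphi'+\partial_y(f+ig),\qquad\partial_\theta(f+ig)=i\epsilon\varphi+i(f+ig).$$

The $x$-integral of $f$ or $g$ against a fixed Schwartz function of $y$ is $O(d)$. Thus the Jacobian of (9) with respect to $(\epsilon\xi,\theta)$ is a constant invertible matrix plus $O(d+\epsilon^2)$. The implicit function theorem gives parameters with $d\lesssim\operatorname{dist}(z)$, and they are $C^1$ along a solution.

The perturbation obeys

$$v_t=\mathcal Lv-(0,Wv^0)+\xi'v_x+F, \tag{10}$$

$$F=-(0,N+\mathrm{Res})+\xi'Z_x-(\theta'-\omega)Z_\theta . \tag{11}$$

Apart from the terms proportional to $\theta'-\omega$ and $\xi'$, the time derivative of $f+ig$ is

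$$\frac{i}{\omega}e^{i\theta}\big[\alpha_{xx}-\epsilon^2\alpha-(Wv^0+N+\mathrm{Res})_A\big].$$

By (8), its integrals against the two test functions in (9) are $O(\epsilon^2d+\mathfrak e)$. Differentiating (9) therefore gives

$$\ell:=|\theta'-\omega|+\epsilon|\xi'|\lesssim\epsilon^2d+\mathfrak e . \tag{12}$$

**Amplitude.** Let $J=\int f\operatorname{sech}y\,dx$, so that $|J|\lesssim d$. Expand the energy, using (4) and $\|v\|_X^2\le\epsilon d^2$:

$$E(Z+v)-E(Z)=2s^{-1/2}\epsilon J+O(\epsilon^3d+\epsilon d^2).$$

The periodic function $E(Z(\theta))$ has derivative $\int\mathrm{Res}\cdot U_\theta\,dx$, so it is constant up to $\mathfrak e$. Let $d_*$ be the supremum of $d$ on $[0,T]$. Conservation of energy gives, on that interval,

$$|J(t)|\lesssim d(0)+d_*^2+\epsilon^2d_*+\mathfrak e . \tag{13}$$

### B. An almost conserved action

The stability proof for the NLS soliton [23] uses a conserved particle number, which Eq. (1) lacks. Adiabatic invariants have long been proposed as a substitute [24]. We construct a substitute by comparing a solution with itself at a later time.

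Let $\tau=\pi/\omega$ and $\Psi_j=R^j\mathcal S_{j\tau}$ for $j=1,2$. Define

$$G_j(z)=\Omega(z,\Psi_jz)+\int_0^{j\tau}\!\!\int(2P-u\cdot\nabla P)\,dx\,dt,$$

where $u$ is the solution with data $z$. This is Poincaré's generating function [25] for the map $\Psi_j$. We need two exact identities.

The field $\tilde u(t)=R^ju(t+j\tau)$ also solves (1), and

$$\frac d{dt}\Omega(z,\tilde z)=\int\big[u\cdot\nabla P(\tilde u)-\tilde u\cdot\nabla P(u)\big]dx .$$

With $w=\tilde z-z$, it follows that

$$\begin{aligned}\frac{dG_j}{dt}&=\int\big[2P(\tilde u)-2P(u)-(\nabla P(u)+\nabla P(\tilde u))\cdot w^0\big]dx\\&=-\frac16\int P'''\Big(\frac{u+\tilde u}2\Big)[w^0,w^0,w^0]\,dx .\end{aligned} \tag{14}$$

The last step is the error formula for the trapezoidal rule, which is exact because $P$ is quartic.

Next, a solution $\zeta$ of the equation linearized about $u$ satisfies

$$\frac d{dt}\Omega(z,\zeta)=-\int\nabla(2P-u\cdot\nabla P)\cdot\zeta^0\,dx .$$

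The variation of the double integral in $G_j$ is thus $\Omega(z,\zeta)-\Omega(\Psi_jz,\Psi_j'\zeta)$. Hence

$$G_j'(z)\zeta=\Omega\big(\zeta+\Psi_j'(z)\zeta,\ \Psi_jz-z\big). \tag{15}$$

Let $M_j$ be $R^j$ times the propagator, over time $j\tau$, of the linear equation $v_t=\mathcal Lv-(0,W(\theta+\omega t)v^0)$. The free flow is bounded in all our norms. Duhamel's formula, Gronwall's inequality and (8) give

$$\begin{aligned}\|M_jv-R^je^{j\tau\mathcal L}v\|_\sharp&\lesssim\|v\|_\epsilon,\\ \|\Psi_j(Z+v)-Z-M_jv\|_\sharp&\lesssim d\|v\|_\epsilon+\mathfrak e,\\ \|\Psi_j'(Z+v)\tilde v-M_j\tilde v\|_\sharp&\lesssim(d+\mathfrak e)\|\tilde v\|_\epsilon .\end{aligned} \tag{16}$$

The same bounds hold at intermediate times. On the gauge component, the symbol of $R^je^{j\tau\mathcal L}-1$ has norm $|e^{ij\tau(\langle k\rangle-\omega)}-1|\lesssim\rho(k)$. Consequently

$$\|w\|_X\lesssim\epsilon^{3/2}d+\mathfrak e,\qquad|dG_j/dt|\lesssim\epsilon^{9/2}d^3+\mathfrak e . \tag{17}$$

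Now choose $c_1,c_2$ with

$$c_1+2c_2=1,\qquad c_1\sin\pi q+c_2\sin2\pi q=1 . \tag{18}$$

The determinant is $2\sin\pi q\,(\cos\pi q-1)$, which is nonzero because $q$ is not an integer. Put $G=c_1G_1+c_2G_2$. Integrating (15) along the segment from $Z$ to $Z+v$, and using (7) and (16), we find

$$G(Z+v)-G(Z)=Q(v)+O(\epsilon^3d^3+\mathfrak e),\qquad Q(v)=\sum_jc_j\,\Omega(v,M_jv). \tag{19}$$

The functional $G$ is translation invariant, and $G(Z(\theta))$ is constant up to $\mathfrak e$ by (15). The form $Q$ is indefinite on short waves, but it controls the long ones.

**Lemma 1.** *There is $\kappa\in(0,1]$ such that, for small $\epsilon$, every $v$ satisfying (9) obeys*

$$\|v\|_\epsilon^2\le C\,Q(v)+C'\big(\epsilon^3J^2+\|v_>\|_X^2\big), \tag{20}$$

*where $v_>$ is the part of $v$ with wavenumbers $|k|>\kappa$.*

*Proof.* First let $v_>=0$, without assuming (9). In this step the constants do not depend on $\kappa$. Let $(\alpha,\eta)(t)$ solve the linear equation with data $v$, and put $\vartheta=\theta+\omega t$. Define

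$$\alpha_0=f\cos\vartheta+g\sin\vartheta,\qquad\eta_1=-\epsilon\varphi\Big[\frac f{q^2}+\frac{f\cos2\vartheta+g\sin2\vartheta}{q^2-4\omega^2}\Big].$$

The function $\alpha_0$ has the same initial data as $\alpha$. The function $\eta_1$ has period $\tau$ and solves $\partial_t^2\eta_1+q^2\eta_1=-2A_0\alpha_0$. Let $h$ solve $h_{tt}+q^2h=0$, with $h+\eta_1$ having the initial data of $\eta$. For $0\le t\le2\tau$ we claim that

$$\|\alpha-\alpha_0\|_X+\|\eta-\eta_1-h\|_X\lesssim(\kappa+\epsilon)\|v\|_\epsilon, \tag{21}$$

where a field is identified with its Cauchy data.

The first bound follows from (16) and $|\langle k\rangle-\omega|\lesssim\epsilon^2+k^2$. For the second, $\eta-\eta_1-h$ solves the Klein-Gordon equation with zero data and source

$$\partial_x^2(\eta_1+h)-(W_{12}\alpha-2A_0\alpha_0)-W_{22}\eta .$$

Each $x$-derivative of $\eta_1$ or $h$ gains a factor $\kappa+\epsilon$. The source therefore has $L^2$ norm $\lesssim(\kappa+\epsilon)\|v\|_\epsilon$, which proves (21).

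Below, $\simeq$ means equality up to $O((\kappa+\epsilon)\|v\|_\epsilon^2)$. Since $\alpha_0(t+j\tau)=(-1)^j\alpha_0(t)$, the gauge part of $\Omega(v,M_jv)$ is

$$\begin{aligned}\big[\Omega(\alpha_0,\alpha)\big]_0^{j\tau}&=\int_0^{j\tau}\!\!\int\big[\alpha_{0x}\alpha_x+\alpha_0(\epsilon^2\alpha+W_{11}\alpha+W_{12}\eta)\big]\\&\simeq\int_0^{j\tau}\!\!\int\big[\alpha_{0x}^2+(\epsilon^2+2H_0)\alpha_0^2+2A_0\alpha_0(\eta_1+h)\big].\end{aligned}$$

The Higgs part is, to the same accuracy,

$$\Omega(h(0),h(j\tau))+\big[\Omega(\eta_1,h)\big]_0^{j\tau}=\sin(jq\tau)\int\Big(\frac{h_t^2}q+qh^2\Big)-\int_0^{j\tau}\!\!\int2A_0\alpha_0h .$$

The terms linear in $h$ cancel. Up to $O(\epsilon^4(f^2+g^2))$, the time averages of $2H_0\alpha_0^2$ and $2A_0\alpha_0\eta_1$ are

$$-\epsilon^2\varphi^2\Big[\frac{f^2+g^2}{2q^2}+\frac{f^2-g^2}{4(q^2-4)}\Big],\qquad-\epsilon^2\varphi^2\Big[\frac{f^2}{q^2}+\frac{f^2+g^2}{2(q^2-4)}\Big].$$

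Their sum is $-\epsilon^2(3f^2+g^2)\operatorname{sech}^2y$. Using (18), we arrive at

$$Q(v)\simeq\frac{\pi\epsilon^2}2\int(fL_+f+gL_-g)\,dx+\int\Big(\frac{h_t^2}q+qh^2\Big)dx, \tag{22}$$

where $L_+=-\partial_y^2+1-6\operatorname{sech}^2y$ and $L_-=-\partial_y^2+1-2\operatorname{sech}^2y$.

These are the linearized operators of the cubic NLS soliton. Weinstein's coercivity estimate [23] states that, with norms and scalar products taken in $y$,

$$(L_+f,f)+(L_-g,g)\ge c\|(f,g)\|_{H^1}^2-C\big[(f,\operatorname{sech})^2+(f,\operatorname{sech}')^2+(g,\operatorname{sech})^2\big].$$

Because $v$ contains only $|k|\le1$,

$$\|v\|_\epsilon^2\lesssim\|(f_x,g_x)\|^2+\epsilon^2\|(f,g)\|^2+\|(h,h_t)\|^2 .$$

We fix $\kappa$ so small that the error in (22) is absorbed. Then $Q(v)$ controls $\|v\|_\epsilon^2$, up to $\epsilon^3$ times the squares of $J$ and of the two integrals in (9).

For general $v$, apply this to $v-v_>$. Removing $v_>$ changes the three integrals by $O(\epsilon^{-1/2}\|v_>\|_X)$. Also, $M_j$ differs from a Fourier multiplier by $O(\epsilon)$ as an operator on $X$, so

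$$|Q(v)-Q(v-v_>)|\lesssim\|v\|_\epsilon\|v_>\|_X+\|v_>\|_X^2 .$$

Young's inequality gives (20). ∎

### C. Escape of the short waves

It remains to bound $v_>$. We use a positive commutator, in the spirit of Mourre [26]. An ordinary frequency cutoff would leave errors of algebraic size in $\epsilon$, so we use the exponential weight

$$m(k)=\exp\big[-\sigma\chi(2k/\kappa)/\epsilon\big].$$

It equals $1$ for $|k|\ge\kappa$ and $e^{-\sigma/\epsilon}$ for $|k|\le\kappa/2$. For fixed $\sigma>0$ we have $m\lesssim\rho$.

**Lemma 2.** *There is $\sigma>0$ with the following property. For small $\epsilon$, any $C^1$ functions $\theta,\xi$ and any source $F\in L^1([0,t];X)$, solutions of (10) satisfy*

$$\begin{aligned}\|mv(t)\|_X^2\lesssim{}&\|mv(0)\|_X^2+\int_0^t\big(\ell\|mv\|_X+\|mF\|_X\big)\|mv\|_X\,dt'\\&+(1+t)\,\mathfrak e\sup_{[0,t]}\|v\|_X^2,\end{aligned} \tag{23}$$

*where $\ell=|\theta'-\omega|+\epsilon|\xi'|$.*

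*Proof.* By density we may take $v$ smooth in $x$. Until $\sigma$ is chosen, the constants do not depend on it. For an operator $\Xi$, write $\Xi=\mathcal O(r)$ if $\langle y\rangle\Xi\langle y\rangle$ has norm $\lesssim r$ on $L^2$. We use two facts.

(a) Suppose that, in the variable $p=k/\epsilon$, the operator $\Xi$ has Fourier kernel $\hat\Phi(p-p')\mu(p,p')$. If $\|\Phi\|_{\mathcal A}\lesssim1$ and $|\partial_p^i\partial_{p'}^j\mu|\lesssim re^{|p-p'|}$ for $i,j\in\{0,1\}$, then $\Xi=\mathcal O(r)$. This follows from Schur's test, since $y$ acts as $i\partial_p$.

(b) The commutator $[\mu(D),\Phi(y)]$ has kernel $\check\mu(x-x')(\Phi(y')-\Phi(y))$. If $\Phi$ is Lipschitz and $x^l\check\mu\in L^1$ for all $l\ge1$, it is $O(\epsilon)$ on $L^2$, with or without the weights $\langle y\rangle^{\pm1}$. This applies to $\Lambda^{-1/2}$ and to smooth step functions. Taking $\Phi=\langle y\rangle$ shows that these multipliers are themselves bounded on the weighted spaces.

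*Step 1: the weighted equation.* Put $\tilde m=m\langle D\rangle^{1/2}$ and

$$b=\tilde m(\Lambda^{1/2}v^0+i\Lambda^{-1/2}v^1),\qquad K=\tfrac12\Lambda^{-1/2}W\Lambda^{-1/2},\qquad\tilde K=\tilde mK\tilde m^{-1}.$$

Then $\|b\|$ is comparable to $\|mv\|_X$, and

$$ib_t=\Lambda b+\tilde K(b+\bar b)+i\xi'b_x+F_b,\qquad\|F_b\|\lesssim\|mF\|_X .$$

For small $\sigma$ we have $|\partial_p\log\tilde m(\epsilon p)|\le C(\sigma+\epsilon)\le\frac12$. Fact (a) gives

$$K=\mathcal O(\epsilon),\qquad\tilde K-K=\mathcal O(\epsilon(\sigma+\epsilon)).$$

*Step 2: removal of first-order pair creation.* By (2) and (4), $\tilde K=2\cos\theta\,\tilde K_1+\mathcal O(\epsilon^2)$. Here $\tilde K_1$ is obtained from $\tilde K$ by replacing $W$ with the off-diagonal matrix whose entries are $\epsilon\varphi$.

Define $Y_\pm$ by dividing the $(i,j)$ entry of the Fourier kernel of $\tilde K_1$ by $\Lambda_i(k)+\Lambda_j(k')\pm\omega$. Since $i\ne j$, this divisor is at least $q$. The operator $Y=e^{i\theta}Y_++e^{-i\theta}Y_-$ satisfies

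$$\Lambda Y+Y\Lambda-i\omega Y_\theta=2\cos\theta\,\tilde K_1 .$$

By (a), the operators $Y$, $Y_\theta$ and $[\partial_x,Y]$ are $\mathcal O(\epsilon)$. Hence $\psi=b+Y\bar b$ obeys

$$i\psi_t=(\Lambda+K)\psi+i\xi'\psi_x+e_1+e_2, \tag{24}$$

$$\|\langle y\rangle e_1\|\lesssim\epsilon(\sigma+\epsilon)\|\langle y\rangle^{-1}b\|,\qquad\|e_2\|\lesssim\ell\|b\|+\|F_b\| .$$

The remaining first-order coupling $K$ is self-adjoint and need not be removed.

*Step 3: right-moving and left-moving waves.* Let $\Pi_+(k)$ be a smooth step from $0$ for $k\le\kappa/4$ to $1$ for $k\ge\kappa/2$, and let $\Pi_-(k)=\Pi_+(-k)$. By (a), $[\Pi_\pm,K]=\mathcal O(\epsilon^2)$. Thus $\psi_\pm=\Pi_\pm\psi$ also obey (24), with the same error bounds. Moreover,

$$b=\psi_++\psi_-+(1-\Pi_+-\Pi_-)b-(\Pi_++\Pi_-)Y\bar b .$$

The third term contains only $|k|\le\kappa/2$, and the last can be absorbed. Therefore

$$\|\langle y\rangle^{-l}b\|\lesssim\sum_\pm\|\langle y\rangle^{-l}\psi_\pm\|+e^{-\sigma/\epsilon}\|v\|_X,\qquad l=0,1. \tag{25}$$

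*Step 4: a decreasing functional.* Define

$$\mathcal D=\sum_\pm\int(\pi\mp\arctan y)\,|\psi_\pm|^2\,dx .$$

Fact (b) and $W=O(\epsilon\langle y\rangle^{-2})$ give $[K,\arctan y]=\mathcal O(\epsilon^2)$.

To treat $\Lambda$, let $\Delta=\arctan y'-\arctan y$. Then

$$\sin\Delta=\frac{y'-y}{\langle y\rangle\langle y'\rangle},\qquad|\Delta-\sin\Delta|\lesssim\Delta^2\lesssim\frac{|y-y'|^2\langle y-y'\rangle^2}{\langle y\rangle\langle y'\rangle}.$$

Since $i[\Lambda,x]=\Lambda'(D)$ and $x^l\check\Lambda\in L^1$ for $l\ge2$, it follows that

$$i[\Lambda,\arctan y]=\epsilon\langle y\rangle^{-1}\Lambda'(D)\langle y\rangle^{-1}+\mathcal O(\epsilon^2).$$

On the support of $\Pi_\pm$, both group velocities satisfy $\pm\Lambda_j'\ge c>0$. By (b), commuting $\Pi_\pm$ through $\langle y\rangle^{-1}$ costs $O(\epsilon\|\langle y\rangle^{-1}b\|)$. The transport term contributes $O(\epsilon|\xi'|\|b\|^2)$ after an integration by parts. Altogether,

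$$\begin{aligned}\frac{d\mathcal D}{dt}\le{}&-c\epsilon\sum_\pm\|\langle y\rangle^{-1}\psi_\pm\|^2+C\epsilon(\sigma+\epsilon)\|\langle y\rangle^{-1}b\|^2\\&+C\big(\ell\|b\|+\|F_b\|\big)\|b\| .\end{aligned}$$

Choose $\sigma$ small. By (25) with $l=1$, the first term absorbs the second, up to $Ce^{-2\sigma/\epsilon}\|v\|_X^2$. Integration in time and (25) with $l=0$ give (23). ∎

### D. The lifetime estimate

We first estimate the source (11). The functions $mZ_x$ and $mZ_\theta$ are exponentially small: $m$ is so for $|k|\le\kappa/2$, and $\hat Z$ is so elsewhere. The inequality $\rho(k+k')\lesssim\rho(k)+\rho(k')$ gives the product rule

$$\|\rho(\phi_1\phi_2)\|\lesssim\|\rho\phi_1\|\,\|\hat\phi_2\|_{L^1}+\|\hat\phi_1\|_{L^1}\|\rho\phi_2\| .$$

Combine it with (6), $\|\hat U\|_{L^1}\lesssim\epsilon$ and $\|\rho U\|\lesssim\epsilon^{3/2}$. This yields

$$\begin{gathered}\|\rho(Wv^0)\|\lesssim\epsilon\|\rho v\|_X,\qquad\|\rho N\|\lesssim\epsilon d\|v\|_\epsilon,\\ \|\rho(N-\nabla P_3(v^0))\|\lesssim\epsilon^2d\|v\|_\epsilon .\end{gathered} \tag{26}$$

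Thus $\|mF\|_X\lesssim\epsilon d\|v\|_\epsilon+\mathfrak e$. Equations (12), (17) and (23) now prove the following bound on $[0,T]$, with $\beta=1$:

$$\epsilon^{-3}\Big(\|v_>(t)\|_X^2+|G(z(t))-G(z(0))|\Big)\lesssim d(0)^2+(1+\epsilon^\beta T)d_*^3+(1+T)\mathfrak e . \tag{27}$$

**The improvement for $q<2$.** In this range a Higgs quantum cannot decay into two gauge quanta, and the quadratic terms can be removed by Shatah's normal form [27].

The mass triples $(\mu_1,\mu_2,\mu_3)$ that occur in $P_3$ are $(1,1,q)$ and $(q,q,q)$. Both satisfy strict triangle inequalities. Let $k_1+k_2+k_3=0$ and $E_i=\sqrt{\mu_i^2+k_i^2}$. We claim that

$$|\pm E_1\pm E_2\pm E_3|\gtrsim1/\min_i\langle k_i\rangle . \tag{28}$$

After relabeling, only $E_1+E_2-E_3$ needs an argument. With $k_i=\mu_i\sinh r_i$,

$$(E_1+E_2)^2-E_3^2=\mu_1^2+\mu_2^2-\mu_3^2+2\mu_1\mu_2\cosh(r_1-r_2)\gtrsim\frac{\max(E_1,E_2)}{\min(E_1,E_2)} .$$

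Hence $E_1+E_2-E_3\gtrsim1/\min(E_1,E_2)$. If $E_3$ is the smallest of the three energies, then $E_1+E_2-E_3\ge E_1$. This proves (28).

The variables $\Lambda v^0\pm iv^1$ diagonalize $\mathcal L$, and their $L^2$ norm is equivalent to the $X$ norm. In these variables the quadratic map $(0,\nabla P_3(v^0))$ has kernel $O(\langle k_1\rangle^{-1}\langle k_2\rangle^{-1})$. Dividing it by the frequency combinations in (28) defines a real, symmetric, translation-invariant bilinear map $\mathcal B$ with

$$2\mathcal B(v,\mathcal Lv)-\mathcal L\mathcal B(v,v)=(0,\nabla P_3(v^0)).$$

Its kernel is $O(1/\max(\langle k_1\rangle,\langle k_2\rangle))$. The arguments for (6) and the product rule give

$$\|\rho\mathcal B(v,\tilde v)\|_X\lesssim\epsilon^{-1/2}\|\rho v\|_X\|\rho\tilde v\|_X . \tag{29}$$

Put $F_1=F-(0,Wv^0)$. By (12) and (26), $\|\rho F_1\|_X\lesssim\epsilon\|v\|_\epsilon+\mathfrak e$. The function $v+\mathcal B(v,v)$ solves (10) with the source

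$$\tilde F=F+(0,\nabla P_3(v^0))+2\mathcal B(v,F_1)+(0,W\mathcal B(v,v)^0).$$

By (26) and (29),

$$\|m\tilde F\|_X\lesssim\epsilon^2d\|v\|_\epsilon+\mathfrak e,\qquad\|m\mathcal B(v,v)\|_X\lesssim\epsilon d\|v\|_\epsilon .$$

Lemma 2 then gives the bound on $v_>$ in (27) with $\beta=2$.

For the action, note that $u$ and $\tilde u$ are $O(\epsilon)$ in $L^\infty$. Equations (1) and (14) give

$$\|w_t-\mathcal Lw\|_X\lesssim\epsilon\|w\|_X,\qquad\frac{dG_j}{dt}=-\int P_3(w^0)\,dx+O(\epsilon\|w\|_X^3).$$

Divide the kernel of $\int P_3$ by the same frequency combinations. By (28), this gives a bounded cubic form $\mathcal C$ on $X$ whose derivative along the free flow is $\int P_3$. Therefore $\frac d{dt}(G_j+\mathcal C(w))=O(\epsilon\|w\|_X^3)$. Together with (17), this proves (27) with $\beta=2$.

**End of the proof of Theorem 1.** Apply (19) at times $0$ and $t$. The proof of Lemma 1 shows that $|Q(v)|\lesssim\|v\|_\epsilon^2$, which bounds $Q$ at time $0$. Inserting (13) and (27) into (20), we obtain

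$$d_*^2\lesssim d(0)^2+\epsilon^4d_*^2+(1+\epsilon^\beta T)d_*^3+(1+T)\mathfrak e,$$

as long as $d_*$ is small.

Take $c\le1$ so small that this last $\mathfrak e$ is at most $Ce^{-4c/\epsilon}$. For $\delta\ge e^{-c/\epsilon}$, $T\le c/(\epsilon^\beta\delta)$ and small $\epsilon$, we then have $(1+T)\mathfrak e\le\delta^2$. Since $d(0)\lesssim\delta$,

$$d_*^2\le C_1\big(\delta^2+\epsilon^4d_*^2+d_*^3+c\,d_*^3/\delta\big),$$

where $C_1$ is independent of $c$ and may be taken so large that $d(0)^2\le C_1\delta^2$.

Set $C^2=8C_1$, and decrease $c,\delta_0,\epsilon_0$ until $\epsilon_0^4C^2+(\delta_0+c)C^3\le1$. Then $d_*\le C\delta$ implies $d_*\le C\delta/2$. By continuity, the decomposition (9) and this bound persist on the whole interval. Negative times follow by time reversal, since $U$ is even in $\theta$. ∎

### E. Oscillating kinks

We now take $\sqrt{8/3}<q<2$. Far from its core, a kink approaches a spatially uniform oscillation. The Lyapunov center theorem provides an analytic family $\bar u$ of exact uniform oscillations. We label them by the first harmonic $2a\cos\vartheta$ of $A$, where $\vartheta=\bar\omega t$ and $\bar\omega=1-sa^2+O(a^4)$. They are even in $\vartheta$ and satisfy $\bar u(\vartheta+\pi)=R\bar u(\vartheta)$. In the notation of Ref. [8], $a=\epsilon u_0$.

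By a *kink* we mean any solution of (1) that is bounded on bounded time intervals and tends to $\bar u$ as $x\to+\infty$ and to $R\bar u$ as $x\to-\infty$. Initial data equal to these two states outside a bounded interval produce such a solution, by finite speed of propagation.

**Theorem 2.** *Let $\sqrt{8/3}<q<2$ and let $a>0$ be small. At a wavenumber $k=k_*+O(a^2)$, the oscillation $\bar u$ has a Floquet mode with growth rate $\gamma>0$, where*

$$k_*=\tfrac16\sqrt{(4-q^2)(16-q^2)},$$

$$\gamma=\frac{3\,(62q^2-7q^4-64)}{2(q^2+2)(4-q^2)^2\sqrt{(10-q^2)(8+q^2)}}\;a^3+O(a^4). \tag{30}$$

*For every kink and every $\gamma'<\gamma$, the equation linearized about the kink has a finite-energy solution with $\limsup_{t\to\infty}e^{-\gamma't}\|v(t)\|_X=\infty$.*

*Proof.* The resonance converts three gauge quanta at rest into one gauge quantum and one Higgs quantum with opposite momenta. The condition $\Lambda_1(k)+\Lambda_2(k)=3$ gives $k=k_*$, with

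$$\Lambda_1=\frac{10-q^2}6,\qquad\Lambda_2=\frac{8+q^2}6 .$$

The term of order $a^l$ in $\bar u$ has harmonics of degree at most $l$. Only the highest ones will matter, as in Brown's calculation of threshold amplitudes [28]. Put $\zeta=ae^{-i\vartheta}$ and $B=1/(4-q^2)$. Equation (1) gives these harmonics as $A=\zeta+\frac B4\zeta^3+\cdots$ and $H=B\zeta^2+\cdots$. By (2),

$$W_{11}=2B\zeta^2+\cdots,\quad W_{12}=2\zeta+\tfrac52B\zeta^3+\cdots,\quad W_{22}=(1+3q^2B)\zeta^2+\cdots .$$

Seek a linearized solution $e^{ikx-i\lambda t}\sum_nw_ne^{-in\vartheta}$, where $w_n$ is a gauge amplitude for even $n$ and a Higgs amplitude for odd $n$. The amplitudes solve an infinite linear system. It is analytic in $(\lambda,k,a)$ as a map from $\langle n\rangle^{-2}\ell^2$ to $\ell^2$, and it is real and symmetric for real parameters.

At $a=0$ the system is diagonal, with entries $D_n=\Lambda_j^2-(\lambda+n)^2$, where $j=1$ for even $n$ and $j=2$ for odd $n$. Take $k=k_*$ and $\lambda=-\Lambda_1$. Then $D_0=D_3=0$. No other entry vanishes, because $2\Lambda_1\in(2,\frac{22}9)$ and $\Lambda_1-\Lambda_2\in(-1,-\frac59)$ are not integers. In particular,

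$$D_1=\tfrac23(q^2+2),\qquad D_2=\tfrac23(4-q^2).$$

Eliminate all amplitudes except $w_0$ and $w_3$ by a convergent Neumann series. This leaves an analytic symmetric $2\times2$ matrix. Its diagonal entries are $D_0+O(a^2)$ and $D_3+O(a^2)$. Shifting the index by $l$ costs a factor $a^{|l|}$, so the off-diagonal entry is $a^3$ times an analytic function. The value of that function at the resonant point comes from the four increasing paths from $0$ to $3$:

$$\mathcal M=\frac{5B}2-\frac{4B}{D_2}-\frac{2(1+3q^2B)}{D_1}+\frac8{D_1D_2}=\frac{7q^4-62q^2+64}{2(q^2+2)(4-q^2)^2}.$$

The numerator is convex in $q^2$ and negative at $q^2=8/3$ and $q^2=4$. Thus $\mathcal M\ne0$ in the whole range.

The Jacobian of $(D_0,D_3)$ with respect to $(\lambda,k)$ is $4k_*(\Lambda_1+\Lambda_2)\ne0$. Hence both diagonal entries vanish at a real point $(\lambda_a,k_a)=(-\Lambda_1,k_*)+O(a^2)$. Set $k=k_a$ and $\lambda=\lambda_a+a^3\lambda'$. The determinant, divided by $a^6$, becomes

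$$-4\Lambda_1\Lambda_2\lambda'^2-\mathcal M^2+O(a).$$

It has simple zeros at $\lambda'=\pm i|\mathcal M|/(2\sqrt{\Lambda_1\Lambda_2})+O(a)$. This proves (30).

The propagator linearized about $\bar u$ is a Fourier multiplier with a continuous symbol. At multiples of the period, its norm on $X$ is therefore at least $e^{\gamma t}$. Now fix $t$ and translate any initial perturbation toward $x=+\infty$. By Duhamel's formula and dominated convergence, the difference between its evolutions about the kink and about $\bar u$ tends to zero in $X$. The propagator about the kink thus obeys the same lower bound. The uniform boundedness principle gives the last assertion. ∎

For the values $q=1.8$ and $a=0.1$ used in Ref. [8], the leading terms are $k_*\approx0.52$ and $\gamma\approx3.6\times10^{-3}$. The corresponding growth time, about $280$, is compatible with the strong distortion and the growth of the Higgs field reported there at $t=1200$. This comparison is only indicative, since we have not bounded the $O(a^4)$ term at these values.

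## IV. Discussion and conclusions

We have shown that the small oscillons of the Abelian-Higgs model are orbitally stable for a time inversely proportional to the size of the perturbation, up to times exponentially long in $1/\epsilon$. The norm in Theorem 1 controls the relative $L^2$ errors of the magnetic field $A_x$, the electric field $-A_t$ and the condensate fluctuation $H$. The field configuration that Ref. [8] associates with a superconducting junction therefore persists, within this model, over the same times.

The different fates of oscillons and kinks come from their spatial extent. Both backgrounds can create pairs of short waves. An oscillon loses these waves before they are amplified, which is the content of Lemma 2. A kink keeps amplifying them wherever they travel. The resonant wavenumber is of order one and the rate is of order $a^3$, so the NLS equation cannot detect the effect.

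The results have definite limits. The exponentially long time requires data exponentially close to the corrected profile $U$; for a perturbation of fixed relative size, (5) gives only an algebraic time. The constants are not explicit, and we prove no upper bound on the lifetime. Theorem 2 is a linear statement. Integer mass ratios are excluded from Theorem 1, because Higgs waves at rest are then resonant with the oscillon. Finally, all perturbations lie in the sector described by Eq. (1). Including the other gauge field components, and adapting the method to scalar models such as $\phi^4$, are natural next problems.
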